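\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\def\Pic{\operatorname{Pic}}
\def\mult{\operatorname{mult}}
\def\cO{\mathcal O}
\def\cX{\mathcal X}

\begin{document}

\title[$K3$ surfaces with an exceptional Seshadri constant]{On the existence of $K3$ surfaces with an exceptional Seshadri constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a complex $K3$ surface whose Picard group is generated by an ample line bundle $L$ of degree $d$. Knutsen proved that the Seshadri constant of $L$ is at least $\lfloor\sqrt d\rfloor$ at every point, with two infinite series of possible exceptions. We show that the first thirteen terms of the first series do occur, and that there is no exception for $d>5110$. We also improve the general lower bound from $\sqrt d-\frac12-o(1)$ to $\sqrt d-\frac14-o(1)$. The examples come from smoothing a chain of concurrent lines on a union of two rational surfaces.
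\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a complex projective $K3$ surface with $\Pic S=\mathbb Z[L]$, where $L$ is ample of degree $d=L^2$. The {\it Seshadri constant} of $L$ is
$$
\varepsilon(L)=\inf_{x\in C}\frac{L\cdot C}{\mult_xC},
$$
the infimum being taken over all irreducible curves $C\subset S$ and all their points. One always has $\varepsilon(L)\leq\sqrt d$. By a result of Steffens \cite{St}, valid on any surface of Picard number one, the quotient above is at least $\lfloor\sqrt d\rfloor$ when $x$ is very general. Knutsen \cite{Kn} showed that on $K3$ surfaces this bound almost extends to every point (see also \cite[Theorem 6.6.2]{primer}). Namely, setting $\alpha=\lfloor\sqrt d\rfloor$, either $\varepsilon(L)\geq\alpha$ or one of the following holds:
\begin{align}
d&=\alpha^2+\alpha-2,&\varepsilon(L)&=\alpha-\frac2{\alpha+1};\tag{I}\label{I}\\
d&=\alpha^2+\frac{\alpha-1}2,&\varepsilon(L)&=\alpha-\frac1{2\alpha+1}.\tag{II}\label{II}
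\end{align}
In these cases we say that $\varepsilon(L)$ is {\it exceptional}. It is then computed by a rational curve with a single singular point. This curve lies in $|L|$ and has multiplicity $\alpha+1$ in case \eqref{I}; it lies in $|2L|$ and has multiplicity $2\alpha+1$ in case \eqref{II}.

Knutsen's argument is numerical and does not tell whether such curves exist. Case \eqref{I} with $\alpha=2$ is that of the quartics with $\varepsilon(L)=4/3$ found by Bauer \cite{Ba}, and we know of no other example in the literature. By Chen's theorem \cite{C2} that rational curves in $|L|$ on a general $K3$ surface are nodal, case \eqref{I} can only occur on special surfaces. The curves with a triple point which compute the Seshadri constants in degrees $6$ and $8$ in the work of Galati and Knutsen \cite{GK} do not give exceptional values. So two questions are left open.

\begin{problem}\label{p1}
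Is there a $K3$ surface of Picard number one and degree $d>4$ with an exceptional Seshadri constant?
\end{problem}

\begin{problem}\label{p2}
Do exceptional Seshadri constants occur in infinitely many degrees?
\end{problem}

We answer the first question in the affirmative and the second in the negative. The difficulty in Problem \ref{p1} is that the surfaces we look for must be special in moduli without acquiring any new divisor class.

In Section \ref{sect: chains} we construct a curve with a point of multiplicity $m\leq15$ on a union $X_0$ of two rational surfaces. It consists of $m$ concurrent lines on the first component, joined in a chain by fibres of a ruling of the second. A monodromy argument shows that $X_0$ can be chosen with the smallest possible Picard group. In Section \ref{sect: K3} we deform $X_0$ together with the curve. Degenerations of this kind go back to \cite{Fr} and \cite{CLM}, and chains of rational curves on them were used by Chen \cite{C1}.

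Problem \ref{p2} has a much shorter solution. It rests on Miyaoka's inequality \cite{Mi}, a standard tool for bounding negative curves (cf. \cite{neg}), and on a congruence of Kervaire and Milnor \cite{KM}. Our results are the following.

\begin{theorem}\label{main}
Consider $K3$ surfaces $S$ with $\Pic S=\mathbb Z[L]$, $L$ ample and $L^2=d$.
\begin{enumerate}
\item Case \eqref{I} occurs for every $2\leq\alpha\leq14$, that is, for
$$
d=4,\ 10,\ 18,\ 28,\ 40,\ 54,\ 70,\ 88,\ 108,\ 130,\ 154,\ 180,\ 208.
$$
More precisely, it occurs for the very general member of a family with $20-\alpha$ moduli.
\item Case \eqref{I} can occur only if $\alpha\leq71$, and case \eqref{II} only if $\alpha\in\{7,15,23,31\}$. In particular, $\varepsilon(L)\geq\lfloor\sqrt d\rfloor$ on every such surface with $d>5110$.
\item On every such surface,
$$
\varepsilon(L)\geq\frac{4d}{1+\sqrt{16d+609}}=\sqrt d-\frac14-O(d^{-1/2}).
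$$
\end{enumerate}
\end{theorem}

The bound in (3) should be compared with $\varepsilon(L)\geq2d/(1+\sqrt{4d+9})=\sqrt d-\frac12-O(d^{-1/2})$, which follows from the genus formula (see \cite[Section 3]{Ha}). Ours is the stronger one for $d>5110$. Theorem \ref{main} leaves finitely many degrees undecided; see Remark \ref{left}.

\section{Notation and known results}\label{sect: notation}
We work over $\mathbb C$ and write $\sim$ for linear equivalence. Picard groups are written additively. Deformation spaces are analytic germs, and we shrink their representatives without further mention. A {\it very general} point is one outside a countable union of proper analytic subsets.

A {\it degenerate $K3$ surface} will be a transversal union $X_0=V\cup V'$ of two smooth rational surfaces along a smooth elliptic curve $D$, anticanonical on both, such that
\begin{equation}\label{dss}
\mathcal N_{D|V}\otimes\mathcal N_{D|V'}\simeq\cO_D.
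\end{equation}
Its dualizing sheaf is trivial and $H^1(\cO_{X_0})=0$. The group $\Pic X_0$ consists of the pairs in $\Pic V\oplus\Pic V'$ having the same restriction to $D$. By \eqref{dss} it contains $\xi=(D,-D)$. We will use three known theorems.

\begin{theorem}[Friedman {\cite[Theorem 5.10]{Fr}}]\label{friedman}
The Kuranishi space of a degenerate $K3$ surface $X_0$ has a smooth component $B$ of dimension $20$, meeting the locus of locally trivial deformations along a smooth hypersurface $B_0\subset B$. The induced family $\pi:\cX\to B$ has smooth total space. Its fibres over $B\setminus B_0$ are smooth $K3$ surfaces, and its fibres over $B_0$ are degenerate $K3$ surfaces.
\end{theorem}

Along $D$ this family has local equation $z_1z_2=t$, where $t$ is an equation of $B_0$. We write $\pi^{-1}(B_0)=\mathcal V\cup\mathcal V'$, so that $\cO_{\cX}(\mathcal V')$ restricts to $\xi$ on $X_0$.

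\begin{theorem}[Miyaoka {\cite[Theorem 1.3 (i)]{Mi}}, with parameter $1$]\label{miyaoka}
Let $C$ be an irreducible curve of geometric genus $g$ on a smooth projective surface $Y$ of non-negative Kodaira dimension. Then
$$
\tfrac12(C^2-K_Y\cdot C)+3(g-1)+3c_2(Y)-K_Y^2\geq0.
$$
\end{theorem}

\begin{theorem}[Kervaire--Milnor \cite{KM}]\label{km}
Let $\Sigma$ be a smoothly embedded $2$-sphere in a closed oriented smooth $4$-manifold $Y$. If the class of $\Sigma$ modulo $2$ is dual to $w_2(Y)$, then $\Sigma^2$ is congruent modulo $16$ to the signature of $Y$.
\end{theorem}

\section{How to obtain a curve with a multiple point on a degenerate $K3$ surface}\label{sect: chains}
Let $D\subset\mathbb P^2$ be a smooth cubic and let $h\in\Pic^3(D)$ be the class of a line. Fix a point $x\in\mathbb P^2\setminus D$ and a class $f\in\Pic^2(D)$. We denote by $\varphi:D\to\mathbb P^1$ the projection from $x$ and by $\iota$ the involution of $D$ defined by $z+\iota(z)\sim f$.

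\begin{definition}
A chain of length $m$ is a sequence of lines $\ell_1,\ldots,\ell_m$ through $x$, with orderings $\ell_i\cap D=u_i+v_i+w_i$, such that
$$
u_{i+1}=\iota(v_i)\quad\text{for }1\leq i<m.
$$
The $m+2$ points $u_1,w_1,\ldots,w_m,v_m$ are the free points of the chain.
\end{definition}

We allow lines and points to coincide. The sum of the free points is linearly equivalent to $mh-(m-1)f$. The next lemma says that, in general, this is the only relation among them.

\begin{lemma}\label{chain}
For every $m\geq3$ there exist $x$, $f$ and a chain of length $m$ such that:
\begin{enumerate}
\item $h$ and $f$ are linearly independent over $\mathbb Z$ in $\Pic D$;
\item the $3m$ points $u_i,v_i,w_i$ are distinct;
\item if an integral combination $\sum c_q\,q$ of the free points lies in $\mathbb Zh+\mathbb Zf$, then all the $c_q$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1. Choice of $x$ and $f$.}
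Let $\tau\in D$ be a point which is not a flex, and let $2\tau+p$ be the divisor cut out by its tangent line $T$. Choose $p'\neq p$ such that $p'-\tau$ has order two. Then $p'\notin T$. Take $x$ general on $T$, so that the line $\ell$ through $x$ and $p'$ cuts out three distinct points $p'+y+y'$. For $f=p+p'$ we have
$$
y+y'\sim2\tau+p-p'\sim f.
$$
Thus $\iota(p')=p$ and $\iota(y')=y$. Given $k\geq1$, set $\ell_j=\ell$ and $u_j=y$ for $j\leq k$, $v_j=y'$ for $j<k$, and $v_k=p'$. This proves:
\begin{itemize}
\item[$(*)$] for each $1\leq k<m$ there is a chain of length $k$, all of whose lines are transversal to $D$, with $\iota(v_k)=p$.
\end{itemize}
By transversality, such a chain can be reconstructed backwards, holomorphically and uniquely, when $f$ and the point $\iota(v_k)$ vary slightly. In particular $(*)$ persists for nearby $f$. We fix such an $f$ with $2h-3f$ non-torsion. This gives (1).

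{\em Step 2. The curve $\Gamma_i\subset D^{3i}$ of chains of length $i$ is irreducible for $i\leq m$.}
The map $u_1:\Gamma_1\to D$ is a flat double cover. The forgetful map $\Gamma_i\to\Gamma_{i-1}$ is its pull-back by $\iota\circ v_{i-1}$. We denote by $\sigma_i$ the involution of $\Gamma_i$ exchanging $v_i$ and $w_i$.

Let $u_i$ run along a small loop around $p$. By $(*)$, the first $i-1$ links can follow this motion and return to their initial position. On the other hand, $\varphi$ is unramified at $p$ and simply ramified at $\tau$, so $v_i$ and $w_i$ are exchanged. Hence the two sheets of the double cover lie on the same component, and the claim follows by induction on $i$.

{\em Step 3. The general chain satisfies (2).}
Every chain can be extended backwards, so each projection $(u_i,v_i,w_i):\Gamma_m\to\Gamma_1$ is onto. Thus the lines of a general chain are transversal to $D$, and we only have to see that they are distinct.

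Suppose that $\ell_{i+1}=\ell_j$ identically, for some $j\leq i$. Then $\iota(v_i)\in\ell_j$ on all of $\Gamma_i$. Since $\sigma_i$ does not change $\ell_j$, also $\iota(w_i)\in\ell_j$. Therefore $\iota$ maps any two points of a general fibre of $\varphi$ into one fibre. It follows that $h\sim\iota^*h\sim3f-h$, contradicting (1).

{\em Step 4. The very general chain satisfies (3).}
The group $\mathbb Zh+\mathbb Zf$ is countable. So it suffices to show that, if the morphism $\sum c_q\,q:\Gamma_m\to\Pic D$ is constant, then all the $c_q$ are equal. Let $c_0,c_1,\ldots,c_m,c$ be the coefficients of $u_1,w_1,\ldots,w_m,v_m$. Assume that
\begin{equation}\label{partial}
c_0u_1+c_1w_1+\cdots+c_iw_i+cv_i
\end{equation}
is constant on $\Gamma_i$, as is the case for $i=m$. Applying $\sigma_i$ we find $(c_i-c)(w_i-v_i)\sim0$. The morphism $w_i-v_i$ vanishes at some, but not all, points of the irreducible curve $\Gamma_i$, so it takes infinitely many values. Hence $c_i=c$.

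If $i>1$, the relation $v_i+w_i\sim h-f+v_{i-1}$ shows that \eqref{partial} is constant with $i-1$ in place of $i$. By descending induction, $c_m=\cdots=c_1=c$. Finally, $v_1+w_1\sim h-u_1$ implies that $(c_0-c)u_1$ is constant, so $c_0=c$.
\end{proof}

From now on we assume $3\leq m\leq15$ and set $s=16-m\geq1$. We fix a chain as in Lemma \ref{chain}. Choose very general points $r_2,\ldots,r_s\in D$ (there are none if $m=15$), and a point $r_1$ such that
\begin{equation}\label{r1}
2r_1\sim(m-3)h-(m+2)f+r_2+\cdots+r_s.
\end{equation}
This is possible because the right hand side has degree $2$. The points $r_j$ are distinct.

Let $V$ be the blow-up of $\mathbb P^2$ at the free points $q$, with exceptional curves $E_q$ and line class $H$. Embed $D$ in a second plane by $h'=f+r_1$, and let $V'$ be the blow-up of that plane at $r_1,\ldots,r_s$, with exceptional curves $E'_j$. The lines through $r_1$ give a ruling $|F|$ of $V'$, which cuts out $|f|$ on $D$. We have
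$$
D\sim3H-\sum_qE_q\ \text{ on }V,\qquad D\sim3F+2E'_1-\sum_{j\geq2}E_j'\ \text{ on }V'.
$$
Restricting to $D$, one sees that \eqref{r1} is exactly condition \eqref{dss}. So $X_0=V\cup V'$ is a degenerate $K3$ surface. It carries the line bundle
$$
L_0=\Big(mH-\sum_qE_q,\ (m-1)F\Big),\qquad L_0^2=m^2-m-2,
$$
since both entries restrict to $(m-1)f$.

\begin{lemma}\label{pic}
We have $\Pic X_0=\mathbb ZL_0\oplus\mathbb Z\xi$. Moreover, $NL_0-\xi$ is ample for $N\gg0$.
\end{lemma}

\begin{proof}
An element of $\Pic X_0$ is a pair $(aH+\sum c_qE_q,\ a'F+\sum d_jE_j')$ with
$$
ah+\sum c_q\,q\sim a'f+\sum d_jr_j.
$$
We multiply this relation by $2$ and eliminate $r_1$ by \eqref{r1}. As $r_2,\ldots,r_s$ are very general, we get $d_1+2d_j=0$ for $j\geq2$. Then all the $c_q$ are equal, by Lemma \ref{chain} (3). After adding a multiple of $L_0$ we may assume that they vanish. Now Lemma \ref{chain} (1) gives
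$$
2a=(m-3)d_1,\qquad 2a'=(m+2)d_1.
$$
So the pair is determined by $d_1$, and $d_1$ is even because one of $m-3$ and $m+2$ is odd. Since $L_0-\xi$ has $c_q=0$ and $d_1=2$, the first assertion follows.

Let $\tilde\ell_i\subset V$ be the proper transform of $\ell_i$. Then $L_0|_V\sim\sum\tilde\ell_i$ has positive square, degree at least $m-2$ on each $\tilde\ell_i$, and degree $1$ on each $E_q$. Any other irreducible curve has positive degree unless it is disjoint from all the $\tilde\ell_i$. The only free point on $\ell_2$ is $w_2$, so such a curve would come from a line through $w_2$. This line would also contain a free point of $\ell_1$ and one of $\ell_m$, against Lemma \ref{chain} (3). Hence $L_0|_V$ is ample, and so is $NL_0|_V-D$ for large $N$.

On $V'$, the divisor $D$ is positive on every component of every fibre of $|F|$, since no line through $r_1$ contains two further points $r_j$. Hence $N(m-1)F+D$ is ample for large $N$.
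\end{proof}

We now come to the curve. Let $\pi:\cX\to B$ be as in Theorem \ref{friedman}. For $b\in B_0$, the fibre $X_b=V_b\cup V_b'$ is again obtained by blowing up two planes at $m+2$ and $s$ points of a common cubic $D_b$. We keep the same names for these points, and we denote by $L_b$ the pair of classes deforming $L_0$. Set
$$
W_0=\{(b,x')\in\mathcal V:\ L_b\in\Pic X_b,\ \ H^0(X_b,L_b\otimes\mathcal I_{x'}^m)\neq0\},
$$
regarded as a germ at $(0,x)$.

\begin{proposition}\label{boundary}
The sheaf $L_0\otimes\mathcal I_x^m$ has $h^0=1$, $h^1=m$ and $h^2=0$. Moreover, $\dim W_0\leq20-m$, and $(0,x)$ is the only point of $W_0$ over $0$.
\end{proposition}

\begin{proof}
The curve $\sum\tilde\ell_i$ cuts out on $D$ the divisor $\sum_{i<m}(v_i+u_{i+1})$. The same divisor is cut out by $m-1$ fibres of $|F|$. The union of these lines and fibres is a member of $|L_0|$ with an ordinary point of multiplicity $m$ at $x$.

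Conversely, let $(b,x')\in W_0$ and let $\eta$ be a non-zero section of $L_b\otimes\mathcal I_{x'}^m$. Since $(m-1)F-D_b$ is not effective, $\eta$ is determined by its restriction to $V_b$. This restriction defines a plane curve of degree $m$ with an $m$-fold point, that is, a union of $m$ lines through $x'$, and the curve contains the $m+2$ blown-up points. The lines $\ell_i$ joining $x'$ to $w_1,\ldots,w_m$ are distinct, because they are so at $(0,x)$. Hence they are the components of the curve, and $\eta$ is unique up to a scalar. In particular $h^0=1$.

By continuity and Lemma \ref{chain} (2), the points $u_1$ and $v_m$ can only lie on $\ell_1$ and $\ell_m$ respectively. Thus $x'$ is the intersection of the lines $u_1w_1$ and $w_mv_m$, so it is determined by $b$.

The remaining $2m-2$ intersection points of the lines with $D_b$ are close to the original points $v_i,u_{i+1}$, and we name them accordingly. Their sum is cut out by a member of $|(m-1)F|$, so it is invariant under the involution $\iota$ of $D_b$. By continuity again, $\iota(v_i)=u_{i+1}$. So the blown-up points of $V_b$ are the free points of a chain with centre $x'$.

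The family over $B_0$ is induced from the local moduli space of the data consisting of $D$, $h$, $h'$ and the $18$ points. Its Kodaira--Spencer map is injective, so $B_0$ embeds in that space. We can therefore bound $\dim W_0$ by counting parameters. There is one for $(D,h)$, there are two for $x'$, one for $f$, one for the chain, and $15-m$ for $r_2,\ldots,r_s$. By \eqref{r1}, which holds on all of $B_0$, finitely many choices remain for $r_1$, and then $h'=f+r_1$. The total is $20-m$.

Finally, $h^2(L_0\otimes\mathcal I_x^m)=h^0(-L_0)=0$ by duality. Adding the contributions of $V$ and $V'$ and subtracting those of $D$ and $x$, we get
$$
\chi(L_0\otimes\mathcal I_x^m)=\binom{m+2}2-(m+2)+m-2(m-1)-\binom{m+1}2=1-m.
$$
Hence $h^1=m$.
\end{proof}

\section{Seshadri constants on $K3$ surfaces of Picard number one}\label{sect: K3}
Here we prove Theorem \ref{main}. We begin by moving the curve of the previous section off the degenerate fibres.

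\begin{proposition}\label{smoothing}
For every $3\leq m\leq15$ there is a family of pairs $(S,L)$ with $21-m$ moduli, where $S$ is a $K3$ surface and $L^2=m^2-m-2$, such that $|L|$ contains a curve with a point of multiplicity at least $m$. Its very general member has $\Pic S=\mathbb Z[L]$.
\end{proposition}

\begin{proof}
{\em Step 1. The line bundle.}
The class $c_1(L_0)$ belongs to $H^2(X_0,\mathbb Z)=H^2(\cX,\mathbb Z)$. The numbers $h^i(\cO_{X_b})$ are constant, so $R^2\pi_*\cO_{\cX}$ is invertible and commutes with base change. The image of $c_1(L_0)$ in this sheaf is a section vanishing at $0$. Let $B_L$ be its zero locus, all of whose components have dimension at least $19$. By the exponential sequence and $H^1(\cO_{X_0})=0$, the bundle $L_0$ extends to a line bundle $\mathcal L$ on $\pi^{-1}(B_L)$.

{\em Step 2. The curve.}
Let $U$ be a small neighbourhood of $(0,x)$ in $\pi^{-1}(B_L)$. Since $\pi$ is smooth at this point, the components of $U$ have dimension at least $21$, and the sheaves $\mathcal L|_{X_b}\otimes\mathcal I_{x'}^m$, for $(b,x')\in U$, form a flat family. By Proposition \ref{boundary} and cohomology and base change, their cohomology is computed by a complex $\cO_U\to\cO_U^{\oplus m}$. So the locus $W\subset U$ where they have a non-zero section is defined by $m$ equations.

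Let $W_1$ be an irreducible component of $W$ through $(0,x)$. Then $\dim W_1\geq21-m$. The part of $W_1$ over $B_0$ is cut out by one equation and is contained in $W_0$, which has dimension at most $20-m$. Therefore $\dim W_1=21-m$, and the general point of $W_1$ lies on a smooth $K3$ surface.

The map $W_1\to B$ is finite, by the last assertion of Proposition \ref{boundary}. By openness of versality, $B$ is the universal deformation space of each smooth fibre. Hence we obtain a family with $21-m$ moduli.

{\em Step 3. The Picard group.}
It suffices to find one smooth member with $\Pic S=\mathbb Z[L]$, because the very general member then has the same property. Take a disc $\Delta\to W_1$ centred at $(0,x)$, whose other points lie on smooth fibres, and let $\mathcal Y\to\Delta$ be the induced family. It is projective, since the ample bundle $NL_0-\xi$ of Lemma \ref{pic} extends to it. Its relative Hilbert scheme has countably many irreducible components, each proper over $\Delta$. So, for very general $t\in\Delta$, every curve on $Y_t$ belongs to a component $\mathcal H$ mapping onto $\Delta$.

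We claim that the curves parametrized by $\mathcal H$ over $\Delta\setminus\{0\}$ have class in $\mathbb ZL$. This part of $\mathcal H$ is connected, and the condition is locally constant on it. So we may test it along an arc of $\mathcal H$ which is centred at a point over $0$ and is not contained in the fibre over $0$.

After base change to this arc, the family has local equation $z_1z_2=t^k$ along $D$, for some $k\geq1$. Its minimal resolution $\widetilde{\mathcal Y}$ has reduced central fibre
$$
V_0\cup V_1\cup\cdots\cup V_k,\qquad V_0=V,\quad V_k=V',
$$
where the intermediate components are $\mathbb P^1$-bundles over $D$, meeting their neighbours along sections. The curves along the arc sweep out a divisor, whose closure defines a line bundle $\mathcal M$ on the smooth threefold $\widetilde{\mathcal Y}$.

Twisting successively by multiples of $V_2,\ldots,V_k$, we can make $\mathcal M$ have degree zero on the rulings of $V_1,\ldots,V_{k-1}$. On these components $\mathcal M$ is then pulled back from $D$. It follows that $\mathcal M|_V$ and $\mathcal M|_{V'}$ agree on $D$. By Lemma \ref{pic},
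$$
(\mathcal M|_V,\mathcal M|_{V'})=aL_0+c\,\xi,\qquad a,c\in\mathbb Z.
$$
Let $P$ be the restriction of $\mathcal M-a\mathcal L$ to a smooth fibre. We compute its intersection numbers on the central fibre, where the intermediate components contribute nothing:
$$
P^2=c^2\big((D^2)_V+(D^2)_{V'}\big)=0,\qquad P\cdot L=c\deg L_0|_D-c\deg L_0|_D=0.
$$
Since $L^2>0$, the Hodge index theorem gives $P=0$. This proves the claim, and hence $\Pic Y_t=\mathbb Z[L]$ for very general $t$.
\end{proof}

For the converse direction we need the description of the curves computing an exceptional constant. We include its short proof.

\begin{lemma}[Knutsen \cite{Kn}]\label{knutsen}
Let $\Pic S=\mathbb Z[L]$, with $L$ ample, and let $\alpha=\lfloor\sqrt d\rfloor$. Let $C\in|nL|$ be an irreducible curve with a point of multiplicity $m$ such that $nd/m<\alpha$. Then
$$
n\leq2,\qquad m=n\alpha+1,\qquad C^2=m^2-m-2.
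$$
\end{lemma}

\begin{proof}
We have $m\alpha\geq nd+1>n\alpha^2$, and so $m-1\geq n\alpha$. With the genus formula this gives
$$
n^2d+2\geq m(m-1)\geq nm\alpha\geq n^2d+n.
$$
Hence $n\leq2$, and for $n=2$ equality holds throughout. For $n=1$, parity gives $m(m-1)=d+2$, and $d\leq\alpha^2+2\alpha$ then forces $m=\alpha+1$.
\end{proof}

The values $n=1$ and $n=2$ give cases \eqref{I} and \eqref{II} respectively.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Set $m=\alpha+1$ and let $(S,L)$ be a very general member of the family in Proposition \ref{smoothing}. Then $d=\alpha^2+\alpha-2$, and $L$ is ample because it is an effective generator of $\Pic S$ with positive square. The curve in $|L|$ with a point of multiplicity at least $m$ is irreducible, so $\varepsilon(L)\leq d/m$.

On the other hand, let an irreducible curve in $|nL|$ have a point of multiplicity $\mu$. Then
$$
\mu(\mu-1)\leq n^2d+2<nm(nm+1),
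$$
so that $\mu\leq nm$. Therefore $\varepsilon(L)=d/m=\alpha-\frac2{\alpha+1}$.

For the other two parts, let $C\in|nL|$ be any irreducible curve with a point $x$ of multiplicity $m$. Let $Y$ be the blow-up of $S$ at $x$, with exceptional curve $E$, and let $\widetilde C\sim nL-mE$ be the proper transform of $C$. Then $K_Y=E$, $K_Y^2=-1$, $c_2(Y)=25$ and $K_Y\cdot\widetilde C=m$. The geometric genus satisfies $2g-2\leq\widetilde C^2+m$. So Theorem \ref{miyaoka} yields
\begin{equation}\label{key}
2\widetilde C^2+m+76\geq0.
\end{equation}

(2) If $\varepsilon(L)$ is exceptional, take $C$ as in Lemma \ref{knutsen}. Then $\widetilde C^2=-m-2$, and \eqref{key} reads $m\leq72$. In case \eqref{I} this means $\alpha\leq71$, that is, $d\leq5110$.

In case \eqref{II}, the curve $\widetilde C$ has arithmetic genus zero, so it is a smoothly embedded sphere. Its class $2L-(2\alpha+1)E$ is congruent to $K_Y$ modulo $2$. The signature of $Y$ is $-17$, and Theorem \ref{km} gives
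$$
-m-2\equiv-17\pmod{16}.
$$
Hence $m\in\{15,31,47,63\}$, so $\alpha\in\{7,15,23,31\}$ and $d\in\{52,232,540,976\}$.

(3) Since $\widetilde C^2=n^2d-m^2$, inequality \eqref{key} is equivalent to $(4m-1)^2\leq16n^2d+609$. Thus $4m\leq n(1+\sqrt{16d+609})$, and
$$
\frac{L\cdot C}m=\frac{nd}m\geq\frac{4d}{1+\sqrt{16d+609}}.
$$
Taking the infimum over $C$ and $x$ completes the proof.
\end{proof}

\begin{remark}\label{left}
We do not determine the complete list of exceptional degrees. Case \eqref{I} with $15\leq\alpha\leq71$, and case \eqref{II} in the four degrees above, remain undecided. Our construction stops at $m=15$ because condition \eqref{dss} allows $18$ blown-up points, of which $m+2$ are needed for the chain and one for the ruling of $V'$. The expected number of moduli is $21-m$. This suggests that there are examples up to $m=20$ or $21$ and none beyond, but we have no proof of either statement.
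\end{remark}

\end{document}
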